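\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\bk}[2]{\langle #1|#2\rangle}
\newcommand{\pair}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Exact kinetics of the non-thermal states realized by two- and three-body losses in one-dimensional Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate how a local $K$-body loss process drives a homogeneous one-dimensional Bose gas with repulsive contact interactions out of equilibrium. The state left behind is characterized by its distribution of rapidities. For two- and three-body losses, the evolution of this distribution has so far required a numerical summation over many-body states, except in asymptotic regimes. We perform this summation exactly, for every $K$, every interaction strength and every eigenstate. The result is a finite sum of integrals, of dimension at most $2K$, built from the solutions of one linear integral equation. It holds for a finite number of atoms, and we establish its thermodynamic limit. For slow losses it provides an explicit kinetic equation, which includes all mode couplings and the quantum noise of the loss process. Finally, we extract the exact rate at which non-thermal high-energy tails appear and discuss the limits of strong and weak interactions.
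\end{abstract}

\maketitle

Atoms are lost in all ultracold gas experiments, often mainly through three-body recombination. In a generic gas, slow losses only cause a drift of the density and the temperature. One-dimensional (1D) Bose gases behave differently, because the Lieb-Liniger Hamiltonian~\cite{LL} conserves a whole function, the distribution of rapidities. Any deformation of this function survives after the losses have stopped. To know which state an experiment has prepared, one must therefore know how losses act on infinitely many conserved quantities.

Johnson, Szigeti, Schemmer and Bouchoule~\cite{Johnson} found that one-body losses leave a quasi-condensate in a long-lived non-thermal state, using a linearized theory~\cite{Grisins} and classical field and truncated Wigner simulations. Bouchoule, Doyon and Dubail~\cite{BDD} then formulated the problem for $K$-body losses at any interaction strength. They wrote the time derivative of the rapidity distribution as a sum over many-body eigenstates, which they sampled numerically, and evaluated it analytically for the ideal gas and, for $K=1$, in the hard-core limit. Further analytical results concern two-body losses near the hard-core limit~\cite{Rosso}, hard-core bosons on a lattice~\cite{Riggio}, and Bogoliubov modes and large-rapidity tails~\cite{BD}. At arbitrary interaction strength, the loss rate of the atom number follows from Pozsgay's formula for local correlations~\cite{Pozsgay}, and Hutsalyuk and Pozsgay obtained that of the energy~\cite{HP}. The latter authors identified the obstacle to treating all conserved quantities, which is the need to invert a transfer matrix. To our knowledge, no explicit evolution equation is available for two- or three-body losses at intermediate interaction strength.

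In this article, we derive this equation for every $K$. We generate the conserved quantities with Baxter's $Q$-operator instead of the transfer matrix, and show that both this operator and its inverse can be applied to the state that follows a loss event, in a finite number of terms. No linearization, classical field approximation or expansion in the coupling is involved. We first state the result for a finite system and then give its thermodynamic limit. Finally, we discuss the non-thermal character of the state and compare with the known limiting cases. The derivations are given in the appendices.

\emph{Losses in the Lieb-Liniger gas ---}
We first recall the formulation of Ref.~\cite{BDD}. Consider bosons on a ring of length $L$, with $\hbar=m=1$ and
\begin{equation}
H=\int_0^L dx\left(\tfrac12\,\partial_x\Psi^\dag\partial_x\Psi+\tfrac c2\,\Psi^{\dag2}\Psi^2\right),\qquad c>0.
\end{equation}
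Losses are described by a Lindblad equation with jump operators $\sqrt{G}\,\Psi^K(x)$. An eigenstate $|\lambda\rangle$ of $H$ is labeled by a set of $N$ real rapidities. Its rapidity distribution is $\rho(k)=L^{-1}\sum_j\delta(k-\lambda_j)$ and its density is $n=N/L$. We denote the unnormalized local correlations by $\gamma_d=\langle\Psi^{\dag d}\Psi^d\rangle$.

To each function $h$ corresponds a conserved quantity $C[h]$, with eigenvalues $\sum_jh(\lambda_j)$. When the gas is in the state $|\lambda\rangle$, the Lindblad equation gives
\begin{equation}
\frac{1}{GL}\frac{d\langle C[h]\rangle}{dt}=\sum_\mu p_\mu\Big[\sum_{j=1}^{N-K}h(\mu_j)-\sum_{j=1}^Nh(\lambda_j)\Big],
\qquad
p_\mu=\frac{|\langle\mu|\Psi^K(0)|\lambda\rangle|^2}{\bk\mu\mu\bk\lambda\lambda},
\label{eq.sum}
\end{equation}
where $\mu$ runs over all eigenstates of $N-K$ atoms. This is the sum that we evaluate.

\emph{Exact loss rates ---}
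Three ingredients are needed. The first is a linear integral equation. To a function $\chi$ we associate the solution $\chi^\eff$ of
\begin{equation}
\chi^\eff(k)+\int dk'\rho(k')\,\kappa(k-k')\left[\chi^\eff(k)-\chi^\eff(k')\right]=\chi(k),
\qquad \kappa(k)=\frac{2c}{k^2+c^2}.
\label{eq.eff}
\end{equation}
For $\chi(k)=k$, this is the equation for the effective velocity of generalized hydrodynamics~\cite{GHD}. At finite $N$ it is a linear system of size $N$.

The second ingredient is a family of $d$-body averages. For a symmetric function $W$ of $d$ rapidities, let
\begin{equation}
\cA_d[W]=\int\prod_{j=1}^d dk_j\,\rho(k_j)\,e^{-sk_j}\;\cV\,W\,\det_{1\le j,l\le d}\big[\chi_l^\eff(k_j)\big],
\qquad
\cV=\prod_{j<l}\frac{k_l-k_j}{(k_l-k_j)^2+c^2},
\label{eq.A}
\end{equation}
where
\begin{equation}
\chi_l(k)=\sum_{j\ge0}\frac{s^j}{j!}\,\theta_{l+j}(k),\qquad
\theta_l(k)=\frac{(k+ic/2)^l-(k-ic/2)^l}{ic}.
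\label{eq.chi}
\end{equation}
Here $s$ is a formal parameter. Only finitely many derivatives at $s=0$ are used, so Eq.~(\ref{eq.eff}) has to be solved only for polynomials. For $W=1$ and $s=0$, Eq.~(\ref{eq.A}) is Pozsgay's formula for $\gamma_d$~\cite{Pozsgay}.

The third ingredient is a set of rational weights. For a complex number $z$, let $\phi_j=1/(z-k_j)$ and $\Pi=\prod_j\phi_j$. For $d=K+r$ rapidities, let
\begin{equation}
\sigma_{K,r}=\binom{d}{r}^{-1}\sum_{\substack{E\subset\{1,\dots,d\}\\ |E|=r}}\Big(\sum_{l\in E}\phi_l\Big)\prod_{j\notin E,\;l\in E}\Big(1-\frac{ic}{k_j-k_l}\Big),
\label{eq.sigma}
\end{equation}
so that $\sigma_{K,0}=0$. We also need the real polynomials $P_l(x)=\prod_{j=1}^l[x+ic(j-\frac{l+1}{2})]$, namely $P_0=1$, $P_1=x$, $P_2=x^2+c^2/4$, and so on. With the notation $\hat z=z-\partial_s$, we define
\begin{equation}
\cR_K(z)=\sum_{r=0}^K\binom Kr(-c)^r\Big\{P_{K-r}(\hat z)\,\cA_{K+r}[\Pi\,\sigma_{K,r}]-P'_{K-r}(\hat z)\,\cA_{K+r}[\Pi]\Big\}_{s=0}.
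\label{eq.R}
\end{equation}
At finite $N$, this is a rational function of $z$ whose poles are the $\lambda_j$.

Our main result, derived in Appendix~\ref{app.main}, is the following. \emph{For every $K\ge1$, every $c>0$, every eigenstate with $N\ge K$ atoms and every $0\le a\le L$,}
\begin{equation}
\sum_\mu p_\mu\Big[\sum_je^{-ia\mu_j}-\sum_je^{-ia\lambda_j}\Big]=\oint\frac{dz}{2\pi i}\,e^{-iaz}\,\cR_K(z),
\label{eq.main}
\end{equation}
\emph{where the contour encircles all the $\lambda_j$.} Negative $a$ follow by complex conjugation, and mixtures of eigenstates by linearity. The quantities $C[e^{-iak}]$, considered in Ref.~\cite{EMP}, are the Fourier components of $L\rho$. Equation~(\ref{eq.main}) thus gives the effect of losses on the rapidity distribution, without finite-size corrections, down to a resolution of order $1/L$.

\emph{Kinetic equation for two- and three-body losses ---}
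Now consider a sequence of eigenstates with $L\to\infty$, whose rapidity distributions converge weakly and satisfy, uniformly in $L$,
\begin{equation}
\int_k^{k+1}dk'\rho(k')\le\frac{\rm const}{(1+|k|)^{p}},\qquad
p=\begin{cases}4&\text{if }K\le3,\\ 2K&\text{if }K\ge4.\end{cases}
\label{eq.decay}
\end{equation}
We show in Appendix~\ref{app.thermo} that, for $h(k)=1/(z-k)$ and $\im z>0$, the sum~(\ref{eq.sum}) converges to $\cR_K(z)$ evaluated on the limiting distribution. For $K\le3$, condition~(\ref{eq.decay}) allows the $1/k^4$ tails that losses produce~\cite{BD}.

No dynamical assumption has been made so far. To follow the gas over a finite time we assume, as in Refs.~\cite{Lange,BDD}, that losses are slow enough for it to remain in the stationary state associated with its instantaneous distribution. The kinetic equation is then
\begin{equation}
\frac{\partial}{\partial t}\int\frac{\rho(k)\,dk}{z-k}=G\,\cR_K(z),
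\qquad\text{that is,}\qquad
\frac{\partial\rho(k)}{\partial t}=-\frac G\pi\,\im\cR_K(k+i0).
\label{eq.kinetic}
\end{equation}
The functional that was sampled numerically in Ref.~\cite{BDD} is therefore $F[\rho](k)=n^{1-K}\,\im\cR_K(k+i0)/\pi$. In the two cases of main interest, Eq.~(\ref{eq.R}) reads, at $s=0$,
\begin{align}
\cR_2={}&-2\hat z\,\cA_2[\Pi]+2c\,\cA_3[\Pi]-2c\,\hat z\,\cA_3[\Pi\sigma_{2,1}]+c^2\cA_4[\Pi\sigma_{2,2}],\label{eq.R2}\\
\cR_3={}&-(3\hat z^2+c^2)\,\cA_3[\Pi]+6c\,\hat z\,\cA_4[\Pi]-3c^2\cA_5[\Pi]\nonumber\\
&-3c\,(\hat z^2+c^2/4)\,\cA_4[\Pi\sigma_{3,1}]+3c^2\hat z\,\cA_5[\Pi\sigma_{3,2}]-c^3\cA_6[\Pi\sigma_{3,3}].\label{eq.R3}
\end{align}
The weights have no singularity at coinciding rapidities. In terms of the elementary symmetric polynomials $e_l$ of $\phi_1,\dots,\phi_{K+r}$, they are (see Appendix~\ref{app.thermo})
\begin{equation}
\begin{aligned}
\sigma_{K,1}&=\frac{\prod_j(1+ic\phi_j)-1}{ic\,(K+1)}, &
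\sigma_{2,2}&=\frac{3e_1+2ic\,e_2+4ic^3e_4}{6},\\
\sigma_{3,2}&=\frac{4e_1+3ic\,e_2-c^2e_3+3ic^3e_4-11c^4e_5}{10},\quad &
\sigma_{3,3}&=\frac{5e_1+3ic\,e_2+3ic^3e_4+33ic^5e_6}{10}.
\end{aligned}
\label{eq.weights}
\end{equation}

\emph{Non-thermal character of the state ---}
Suppose that $\rho$ decays faster than any power, as it does at thermal equilibrium. Then $\cR_K$ has an asymptotic expansion in $1/z$ along the imaginary axis. If losses only changed the temperature, chemical potential and velocity of the gas, the coefficients of this expansion would be the moments of $\partial_t\rho/G$, and so would all be real. In Eq.~(\ref{eq.R}), non-real coefficients come only from the weights $\sigma_{K,r}$, and those of the term $r$ start at order $z^{-2r-2}$. The first one is therefore given by $r=1$:
\begin{equation}
\im\big[\text{coefficient of }z^{-4}\text{ in }\cR_K\big]=-\tfrac12K^2c^2\gamma_{K+1}.
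\end{equation}
Whenever $\gamma_{K+1}\neq0$, the gas thus leaves the family of thermal states at first order in time, whatever its temperature and interaction strength. Since $H$ conserves $\rho$, this deviation does not decay once the losses are switched off.

If $\rho$ has bounded support, as in the ground state, Eq.~(\ref{eq.kinetic}) gives the production rate at each rapidity outside the support as a non-singular integral. At large $k$,
\begin{equation}
\frac{\partial\rho(k)}{\partial t}\simeq\frac{G\,K^2c^2\gamma_{K+1}}{2\pi k^4}.
\label{eq.tail}
\end{equation}
This is the tail predicted by Bouchoule and Dubail from the cusp left in the wavefunction by a loss event~\cite{BD}. The amplitude in the arXiv version of their work contains an additional factor $\gamma_K/n^K$. That factor equals one in the two cases tested there, $K=1$ and the quasi-condensate, and it is absent from the exact result.

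\emph{Strong and weak interactions ---}
Let $c\to\infty$ for a fixed $\rho$ of bounded support. Equation~(\ref{eq.eff}) then modifies each monomial only at order $1/c$. With $\Delta_d=\prod_{j<l}(k_l-k_j)$, Eq.~(\ref{eq.chi}) gives, for $d\ge2$,
\begin{equation}
e^{-s\sum_jk_j}\det[\chi_l(k_j)]=d!\,\Delta_d\bigg[1+\frac sd\sum_jk_j+s^2\bigg(\frac{\sum_{j<l}k_jk_l}{d(d-1)}-\frac{(d+1)c^2}{24}\bigg)+O(s^3)\bigg].
\end{equation}
The term in $c^2$ remains proportional to the $s=0$ determinant when $\chi_l$ is replaced by $\chi_l^\eff$, so it cancels exactly in the first term of Eq.~(\ref{eq.R3}). By power counting, the terms $r\ge1$ of Eq.~(\ref{eq.R}) are at most of order $c^{K-(K+r-1)^2}$, and those with $r\ge2$ are negligible. Writing $\int_d$ for $\int\prod_{j=1}^ddk_j\rho(k_j)$ and $S(z)=\int dk\,\rho(k)/(z-k)$, we find
\begin{equation}
\cR_1\simeq-S+2i\,(S^2+nS'),\qquad
\cR_2\simeq-\frac{2}{c^2}\int_2\Delta_2^2\,e_1,\qquad
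\cR_3\simeq-\frac{3}{c^6}\Big[2\int_3\Delta_3^2\,e_1+i\int_4\Delta_4^2\,\Pi^2\Big].
\end{equation}
The first expression is the hard-core result of Ref.~\cite{BDD}. The second gives $\partial_t\rho(k)=-(4G/c^2)\rho(k)\int dk'(k-k')^2\rho(k')$, which has the form used in Ref.~\cite{Rosso}. The third is a continuum analog of the lattice results of Ref.~\cite{Riggio}. Its last term shows that three-body losses, unlike two-body losses, populate empty rapidities already at leading order.

The quasi-condensate provides another check. This one is heuristic, and nothing else relies on it. In the weakly interacting ground state, $\rho$ is a semicircle and $cS^2-zS+n=0$. Suppose that $\cA_d$ then reduces to $\int_d$ and that $\partial_s$ can be neglected. For $K=1,2,3$, the terms in $e_2$ of Eq.~(\ref{eq.weights}) add up to $\partial_t\rho(k)=GK^2c^2n^{K-1}S'(k)^2/(2\pi)$ at $k>2\sqrt{cn}$. A Bogoliubov mode of wavevector $q$ corresponds to $k=\sqrt{q^2+4cn}$, so its population grows at the rate $GK^2n^{K-1}[(q^2+2cn)/(qk)-1]/2$. This is the shot-noise heating found in Ref.~\cite{Johnson} for $K=1$ and in Ref.~\cite{BD} for general $K$.

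To conclude, we have computed exactly the rate at which $K$-body losses modify the rapidity distribution of a 1D Bose gas, at any repulsive interaction strength. For slow losses, the formation of the long-lived non-thermal states of Ref.~\cite{Johnson} is then governed by an explicit equation, which also covers two- and three-body processes. The rates are exact, whereas their use over finite times rests on the usual assumption that the gas relaxes between loss events. We have not studied the solutions of Eq.~(\ref{eq.kinetic}), in particular whether they preserve the bound~(\ref{eq.decay}) at all times. For trapped gases, its right-hand side is the local loss term to be added to generalized hydrodynamics. For that purpose it would be useful to factorize the multiple integrals, as was done for the atom number and the energy~\cite{Pozsgay,HP}.

\appendix

\section{Derivation of the loss rates}
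\label{app.main}

For a set $\nu$ of rapidities, let $Q_\nu(z)=\prod_j(z-\nu_j)$. For an eigenstate, this is the eigenvalue of Baxter's $Q$-operator~\cite{Qop}. We compute the generating function
\begin{equation}
Y^\ex(w,z)=\sum_\mu p_\mu\,\frac{Q_\mu(w)}{Q_\lambda(w)}\,\frac{Q_\lambda(z)}{Q_\mu(z)}.
\label{eq.Yex}
\end{equation}
Its derivative $\cR^\ex(z)=\partial_wY^\ex|_{w=z}$ is the sum~(\ref{eq.sum}) for $h(k)=1/(z-k)$. We absorb each ratio into one of the two matrix elements in $p_\mu$, and then use completeness. The underlying idea, that conjugation by a $Q$-operator is a B\"acklund transformation, is due to Pasquier and Gaudin~\cite{PG} and was developed for $q$-bosons by Korff~\cite{Korff}. We derive the identities we need directly. Throughout this appendix, $N$, $L$ and $c$ are arbitrary but fixed in all estimates.

\subsection{Bethe vectors and edge operators}

Let $f(u,v)=1-ic/(u-v)$. When an argument of $f$ is a set, a product over its elements is understood. For $M$ distinct rapidities, define on all of $\mathbb R^M$
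\begin{equation}
\psi_\nu(x)=\sum_{\pi\in S_M}\prod_{j<l}f(\nu_{\pi l},\nu_{\pi j})\;e^{i\sum_j\nu_{\pi j}x_j}.
\end{equation}
The Bethe vector $|\nu\rangle$ is the restriction of $\psi_\nu$ to the simplex $0<x_1<\dots<x_M<L$, over which scalar products are taken. A symmetric rational function cannot have a simple pole at $\nu_j=\nu_l$. Hence $\psi_\nu(0)=M!$, and likewise $\sum f(A,E)=\binom dr$, where the sum is over the partitions of $d$ rapidities into sets $A$ and $E$ with $|E|=r$.

The letters $\lambda$ and $\mu$ are reserved for solutions of the Bethe equations,
\begin{equation}
e^{i\lambda_jL}f(\lambda_j,\lambda\setminus\lambda_j)=f(\lambda\setminus\lambda_j,\lambda_j).
\label{eq.Bethe}
\end{equation}
We use the following standard results. The solutions are real, and are labeled by the sets of distinct numbers $J_j\in\mathbb Z+(N+1)/2$ through $L\lambda_j+2\sum_l\arctan[(\lambda_j-\lambda_l)/c]=2\pi J_j$~\cite{YY}. The corresponding vectors form an orthogonal basis~\cite{Dorlas}, with norms~\cite{Korepin}
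\begin{equation}
\bk\lambda\lambda=\det\cG\prod_{j<l}|f(\lambda_j,\lambda_l)|^2,\qquad
\cG_{jl}=\delta_{jl}\Big[L+\sum_{j'}\kappa(\lambda_j-\lambda_{j'})\Big]-\kappa(\lambda_j-\lambda_l).
\label{eq.norm}
\end{equation}
For an arbitrary set $\nu$ of $N$ complex numbers, Slavnov's formula~\cite{Slavnov} reads
\begin{equation}
\bk\lambda\nu=\frac{\det[\omega_j(\nu_l)]}{\prod_{j<l}(\nu_l-\nu_j)(\lambda_j-\lambda_l)},\qquad
\omega_j(u)=\frac{e^{iuL}Q_{\lambda\setminus\lambda_j}(u-ic)-Q_{\lambda\setminus\lambda_j}(u+ic)}{i\,(u-\lambda_j)}.
\label{eq.Slavnov}
\end{equation}
Equation~(\ref{eq.Bethe}) gives $\omega_j(\lambda_l)=\cG_{jl}\,Q_{\lambda\setminus\lambda_l}(\lambda_l+ic)$. Note also that Eq.~(\ref{eq.eff}) means $\chi^\eff(\lambda_j)=L\,(\cG^{-1}\chi)_j$, where $\chi$ stands for the vector with entries $\chi(\lambda_l)$.

On finite combinations of Bethe vectors, we define
\begin{equation}
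\Lambda|\nu\rangle=\sum_jf(\nu\setminus\nu_j,\nu_j)\,|\nu\setminus\nu_j\rangle,\qquad
R[h]\,|\nu\rangle=\sum_jh(\nu_j)\,e^{i\nu_jL}f(\nu_j,\nu\setminus\nu_j)\,|\nu\setminus\nu_j\rangle,
\end{equation}
and $\cQ_z|\nu\rangle=Q_\nu(z)|\nu\rangle$. We abbreviate
\begin{equation}
R=R[1],\qquad V=R[k],\qquad U_z=zR-V,\qquad m_z=R[1/(z-k)].
\end{equation}
The operator $\Lambda$ sets $x_1=0$ and $R$ sets $x_M=L$, so that they represent $\Psi(0)$ and $\Psi(L)$. The operator $V$ applies $-i\partial_{x_M}$ before setting $x_M=L$. The definitions give
\begin{equation}
[\Lambda,R[h]]=0,\qquad R\cQ_z=\cQ_zU_z,\qquad \cQ_zR=m_z\cQ_z,\qquad [U_z,R]=-icR^2.
\label{eq.algebra}
\end{equation}
The last relation follows from $(u-v)[f(u,v)-f(v,u)]=-ic\,[f(u,v)+f(v,u)]$. The Bethe equations state that $\Lambda|\lambda\rangle=R|\lambda\rangle$.

\subsection{Action of the $Q$-operator and of its inverse}

We first prove an integration by parts formula. For combinations $\Phi$ and $\Xi$ of Bethe vectors with $M$ real rapidities,
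\begin{equation}
\bk{\cQ_{\bar z}\Phi}{\Xi}=\sum_{j,l\ge0}\frac{i^j(-i)^l}{j!\,l!}\,\bk{\Lambda^jR^l\Phi}{\cQ_z\Lambda^jR^l\Xi}.
\label{eq.Green}
\end{equation}
Both sides are polynomials in $z$, so we take $z$ real and omit it. We may also take $\Phi$ and $\Xi$ to be single Bethe vectors. Write $\pair{\bar O_1O_2}=\bk{O_1\Phi}{O_2\Xi}$. Barred operators act on $\Phi$, commute with unbarred ones, and obey the complex conjugates of the relations~(\ref{eq.algebra}). With $X=-i\bar RR$, the claim is $\pair{\bar\cQ}=\pair{\cQ\,e^{i\bar\Lambda\Lambda}e^X}$.

We use induction on $M$, the case $M=0$ being trivial, and regard both sides as functions of $L$ at fixed rapidities. At $L=0$ and for $M\ge1$, the left side vanishes. On the right, only the terms $j+l=M$ survive, and their sum is proportional to $(i-i)^M=0$.

Differentiating the integration domain with respect to $L$ inserts $\bar RR$. The derivative of the left side is therefore
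\begin{equation}
\pair{\bar RR\,\bar\cQ}=\pair{\bar\cQ\,\bar UR}=\pair{\cQ\,e^{i\bar\Lambda\Lambda}\,e^X\bar UR},
\end{equation}
by the induction hypothesis. The derivative of the right side is $\pair{\cQ\,e^{i\bar\Lambda\Lambda}(\bar RU\,e^X+\partial_Le^X)}$. Since $\partial_LR=iV$, we have $\partial_LX=\bar UR-\bar RU$. Moreover $[\bar UR,X]=-[\bar RU,X]=B$, where $B=c\bar R^2R^2$ commutes with $X$. Hence
\begin{equation}
\partial_Le^X=\int_0^1d\tau\,e^{\tau X}(\partial_LX)\,e^{(1-\tau)X}=e^X\big(\bar UR+\tfrac12B\big)-\big(\bar RU+\tfrac12B\big)e^X=e^X\bar UR-\bar RU\,e^X.
\end{equation}
The two derivatives agree, which proves Eq.~(\ref{eq.Green}).

Now take $\Xi=|\mu\rangle$ and $z$ non-real. Then $\Lambda^jR^l|\mu\rangle=R^{j+l}|\mu\rangle$, and Eqs.~(\ref{eq.algebra}) and (\ref{eq.Green}) give
\begin{equation}
\bk{\cQ_{\bar z}\Phi}{\mu}=Q_\mu(z)\sum_{r\ge0}\frac{i^r}{r!}\,\bk{(\Lambda-R)^r\Phi}{m_z^r\,\mu}.
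\label{eq.Green2}
\end{equation}
We apply this to two vectors $\Phi=O|\lambda\rangle$, where $O$ is a product of operators $R[h]$. For such vectors, $(\Lambda-R)\,O|\lambda\rangle=[O,R]\,|\lambda\rangle$.

For $O=R^K$, only the term $r=0$ remains. Taking the complex conjugate and setting $w=\bar z$, we obtain
\begin{equation}
\frac{Q_\mu(w)}{Q_\lambda(w)}\,\bk{\mu}{R^K\lambda}=\bk{\mu}{m_w^K\lambda}.
\label{eq.ket}
\end{equation}

For $O=U_{\bar z}^K$, we have $\cQ_{\bar z}\Phi=Q_\lambda(\bar z)R^K|\lambda\rangle$. The commutators follow from $[U^l,R]=-icl\,RU^{l-1}R$. This holds for $l=1$, and the induction step is
\begin{equation}
[U^{l+1},R]=-ic\,\big(l\,URU^{l-1}R+R^2U^l\big)=-ic\,\big(l\,RU^lR+R\,[U^l,R]+R^2U^l\big)=-ic\,(l+1)\,RU^lR.
\end{equation}
Thus $(\Lambda-R)^r\Phi=(-ic)^r\frac{K!}{(K-r)!}\Phi_r$ for $r\le K$, with $\Phi_r=R^rU_{\bar z}^{K-r}R^r|\lambda\rangle$, and the higher powers vanish. Equation~(\ref{eq.Green2}) becomes
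\begin{equation}
\frac{Q_\lambda(z)}{Q_\mu(z)}\,\bk{R^K\lambda}{\mu}=\sum_{r=0}^K\binom Kr(-c)^r\,\bk{\Phi_r}{m_z^r\,\mu}.
\label{eq.bra}
\end{equation}
The inverse of the $Q$-operator therefore produces only $K+1$ terms, however large $N$ is.

\subsection{Summation over the final states}

The operator $m_z$ is defined only on Bethe vectors, so the use of completeness needs a justification. We show that, for a fixed set $\nu$ of $M$ distinct real rapidities and for $\im z\ge1/L$,
\begin{equation}
\sum_\mu\frac{\bk{\Phi}{m_z^r\mu}\bk\mu\nu}{\bk\mu\mu}=\bk{\Phi}{m_z^r\nu}+O\big(\|\Phi\|\,e^{-L\,\im z}\big),
\label{eq.complete}
\end{equation}
where the sum converges absolutely. The identity $1/(z-k)=-i\int_0^\infty da\,e^{i(z-k)a}$ gives
\begin{equation}
\bk{\Phi}{m_z^r\nu}=(-i)^r\int dx\,\overline{\Phi(x)}\int_{[0,\infty)^r}da\;e^{iz\sum_ja_j}\,\psi_\nu(x,L-a_r,\dots,L-a_1).
\label{eq.mint}
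\end{equation}
We divide the range of $a$ into the cubes $L\mathbf j+[0,L]^r$, with $\mathbf j\in\mathbb N^r$.

The cube $\mathbf j=0$ involves $\psi_\nu$ only on $[0,L]^M$. For two adjacent arguments, one has the integral-reflection relation (see also Ref.~\cite{Gutkin})
\begin{equation}
\psi_\nu(\dots,x,x',\dots)-\psi_\nu(\dots,x',x,\dots)=c\int_x^{x'}d\xi\;\psi_\nu(\dots,\xi,x+x'-\xi,\dots).
\end{equation}
It is enough to check it on $2\cos qy+(c/q)\sin qy$, which is the dependence on $y=x'-x$ of each pair of terms of $\psi_\nu$. Sorting the coordinates by successive exchanges gives $\psi_\nu=\psi_\nu^{\rm sym}+T\psi_\nu$ on $[0,L]^M$. Here $\psi_\nu^{\rm sym}$ is the symmetric extension of $|\nu\rangle$. The operator $T$ does not depend on $\nu$, and in each ordering sector it is a finite sum of the above line integrals.

We equip $L^2([0,L]^M)$ with the equivalent norm $\|e^{-\beta|x|^2}\psi\|$. Each line integral runs over relative coordinates $|y'|<|y|$, so its kernel in this norm is bounded by $\frac c2e^{-\beta(|y|-|y'|)^2/2}$. The Schur test gives $\|T\|=O(\beta^{-1/2})$, and so $1-T$ has a bounded inverse. The contribution of $\mathbf j=0$ to Eq.~(\ref{eq.mint}) is therefore a bounded linear functional of $|\nu\rangle$, the same for all $\nu$. Completeness applies to it exactly.

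The cubes $\mathbf j\ne0$ contribute $O(\|\Phi\|e^{-L\,\im z})$ to Eq.~(\ref{eq.mint}), since $\psi_\nu$ is bounded. It remains to bound their contribution to the left side of Eq.~(\ref{eq.complete}). The matrix $\cG$ satisfies $L\le\cG\le L+4M/c$. The lower bound and Eq.~(\ref{eq.norm}) show that the $M!$ plane waves of a normalized eigenfunction have amplitudes at most $L^{-M/2}$. Since $\cG=2\pi\,\partial J/\partial\mu$, the upper bound shows that distinct solutions $\mu$ are uniformly separated in $\mathbb R^M$. Bessel's inequality for exponentials with separated frequencies then gives
\begin{equation}
\sum_\mu\frac{\big|\int g\,\psi_\mu\big|^2}{\bk\mu\mu}\le{\rm const}\,\|g\|^2
\end{equation}
for every $g$ supported in a cube of side $L$, wherever this cube lies. For the cube $\mathbf j$, we have $\|g\|\le L^{r/2}\|\Phi\|\,e^{-L(j_1+\dots+j_r)\im z}$. The Cauchy-Schwarz inequality and a geometric sum over $\mathbf j\neq0$ complete the proof of Eq.~(\ref{eq.complete}).

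We now insert Eqs.~(\ref{eq.ket}) and (\ref{eq.bra}) into Eq.~(\ref{eq.Yex}). The vector $m_w^K|\lambda\rangle$ is a finite combination of Bethe vectors with real rapidities, so that, for $\im z,\ \im w\ge1/L$,
\begin{equation}
Y^\ex(w,z)=Y(w,z)+O\big(|z|^Ke^{-L\,\im z}\big),\qquad
Y(w,z)=\sum_{r=0}^K\binom Kr(-c)^r\,\frac{\bk{\Phi_r}{m_z^rm_w^K\lambda}}{\bk\lambda\lambda}.
\label{eq.Y}
\end{equation}
The variable $w$ enters only through the coefficients of this finite combination. The same estimate therefore holds for the derivative with respect to $w$.

\subsection{Evaluation of the matrix elements}

Let $d=K+r\le N$, since the other terms vanish. The definition of $m_z$ and the Bethe equations give
\begin{equation}
m_z^rm_w^K|\lambda\rangle=d!\sum_{D\subset\lambda,\;|D|=d}f(\lambda\setminus D,D)\,W_r(D)\,|\lambda\setminus D\rangle,\qquad
W_r(D)=\binom dr^{-1}\sum_{\substack{D=A\sqcup E\\ |E|=r}}\frac{f(A,E)}{Q_A(w)\,Q_E(z)}.
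\label{eq.W}
\end{equation}
We thus need $\bk{\Phi_r}{\lambda\setminus D}$. We obtain it by sending $d$ rapidities to infinity in Slavnov's formula, which extends the calculation of $\gamma_d$ in Ref.~\cite{Pozsgay}.

For a combination $\Phi$ of Bethe vectors, $\bk{\Phi}{\nu\cup u}$ has the form $e^{iuL}\alpha(u)+\alpha_0(u)$, with $\alpha$ and $\alpha_0$ rational. The expansion of $\alpha$ at infinity is read from the limit $u\to-i\infty$:
\begin{equation}
\alpha(u)=\frac{f(u,\nu)}{iu}\Big[\bk{R\Phi}{\nu}+\frac1u\bk{V\Phi}{\nu}+O(u^{-2})\Big].
\label{eq.largeu}
\end{equation}
To see this, consider first the terms of $\psi_{\nu\cup u}$ in which $u$ is carried by the last atom, and integrate by parts over its position. The upper limit gives Eq.~(\ref{eq.largeu}), and the lower limit gives $-\bk{R^2\Phi}{R\nu}/(iu)^2+O(u^{-3})$. The terms in which $u$ is carried by the next-to-last atom give $+\bk{R^2\Phi}{R\nu}/(iu)^2+O(u^{-3})$, because $f=1+O(1/u)$. These two contributions cancel, and all other terms are $O(u^{-3})$.

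Put $u_l=ic/2+1/v_l$ for $l=1,\dots,d$. Let $Z(v)$ be the coefficient of $\prod_le^{iu_lL}$ in $\bk{\lambda}{\nu\cup\{u_1,\dots,u_d\}}$, divided by $\prod_l[-iv_lf(u_l,\nu)]$. We apply Eq.~(\ref{eq.largeu}) to $u_1,u_2,\dots$ in turn. At step $l$, we use $1/u_l=v_l(1-icv_l/2+\dots)$ and $f(u_l,\{u_{l+1},\dots,u_d\})=1-ic(d-l)v_l+\dots$. For any product in which each factor $O_l$ is either $R$ or $U_{\bar z}$, this gives
\begin{equation}
\bk{O_d\cdots O_1\lambda}{\nu}=\prod_{l:\;O_l=U_{\bar z}}\Big[z-\partial_{v_l}-ic\big(d-l+\tfrac12\big)\Big]\,Z(v)\,\Big|_{v=0}.
\label{eq.word}
\end{equation}

We compute $Z$ for $\nu=\lambda\setminus D$ from Eq.~(\ref{eq.Slavnov}). The columns associated with $\nu$ are proportional to columns of $\cG$. In the other columns, the coefficient of $e^{iuL}$ is
\begin{equation}
\frac{-i\,Q_\lambda(u-ic)}{(u-\lambda_j)(u-\lambda_j-ic)}=-i\,Q_\lambda(u-ic)\sum_{q\ge1}v^{q+1}\theta_q(\lambda_j).
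\end{equation}
Multiplying the matrix by $\cG^{-1}$ reduces the determinant to size $d$. We label the rapidities so that $D=\{\lambda_1,\dots,\lambda_d\}$. Collecting the prefactors with Eq.~(\ref{eq.norm}), we find
\begin{equation}
\frac{f(\nu,D)\,Z(v)}{\bk\lambda\lambda}=\cV(D)\prod_{j,l=1}^d\Big[1-v_l\Big(\lambda_j+\frac{ic}2\Big)\Big]\;
\frac{\det_{j,l\le d}\big[\sum_{q\ge1}v_l^{q-1}(\cG^{-1}\theta_q)_j\big]}{\prod_{j<l}(v_l-v_j)},
\label{eq.Z}
\end{equation}
which is analytic at $v=0$. By the Jacobi-Trudi identity, the last ratio equals $\det_{j,l}[\sum_{q\ge0}h_q(v)(\cG^{-1}\theta_{l+q})_j]$, where the $h_q$ are the complete symmetric polynomials.

Equation~(\ref{eq.word}) contains at most one derivative in each $v_l$, so we may discard all multiples of $v_l^2$. With $s=\sum_lv_l$, the product $\prod_l(1-v_lx)$ then becomes $e^{-sx}$, and $h_q$ becomes $s^q/q!$. The right side of Eq.~(\ref{eq.Z}) becomes $e^{-icds/2}\cZ_D(s)$, where
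\begin{equation}
\cZ_D(s)=\cV(D)\,e^{-s\sum_{j\le d}\lambda_j}\det_{j,l\le d}\big[(\cG^{-1}\chi_l)_j\big].
\end{equation}
Each factor of Eq.~(\ref{eq.word}) acts on $\cZ_D$ as $\hat z+ic\,(l-\frac{d+1}2)$. In $\Phi_r$, the operators $U_{\bar z}$ occupy the positions $l=r+1,\dots,K$, and the product of these factors is $P_{K-r}(\hat z)$. Finally, $d!\sum_DW(D)\cZ_D(s)=\cA_d[W]$ for any $W$. Equations~(\ref{eq.Y}) and (\ref{eq.W}) therefore give
\begin{equation}
Y(w,z)=\sum_{r=0}^K\binom Kr(-c)^r\,P_{K-r}(\hat z)\,\cA_{K+r}[W_r]\,\Big|_{s=0}.
\label{eq.Yfinal}
\end{equation}

\subsection{Removal of the finite-size error}

By definition, $Y^\ex(z,z)=\gamma_K$. The rational function $Y(z,z)$ is exponentially close to this constant as $z\to i\infty$, and is therefore equal to it. (As a check, for $K=2$ the coefficient of $z^{-2}$ in this identity reproduces the known expression of $\gamma_3$ in terms of single integrals~\cite{KCI,Pozsgay}.) It follows that $\partial_wY=-\partial_zY$ at $w=z$. At this point $W_r=\Pi$ and $-\partial_zW_r=\Pi\,\sigma_{K,r}$, so that $\partial_wY|_{w=z}=\cR_K(z)$. Equation~(\ref{eq.Y}) now gives
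\begin{equation}
\cR^\ex(z)-\cR_K(z)=O\big(|z|^Ke^{-L\,\im z}\big),\qquad\im z\ge1/L.
\label{eq.error}
\end{equation}
In particular, the rational function $\cR_K$ vanishes at infinity.

Let $I^\ex(a)$ and $I(a)$ be the left and right sides of Eq.~(\ref{eq.main}), for all $a\ge0$. Both are continuous and grow at most polynomially, and
\begin{equation}
\cR^\ex(z)-\cR_K(z)=-i\int_0^\infty da\,e^{iza}\big[I^\ex(a)-I(a)\big].
\label{eq.Laplace}
\end{equation}
By Eq.~(\ref{eq.error}), this function multiplied by $e^{-izL}$ is polynomially bounded in a half-plane. The Paley-Wiener theorem then implies that $I^\ex-I$ is supported in $[L,\infty)$. By continuity, this proves Eq.~(\ref{eq.main}) for $0\le a\le L$.

\section{Weights and thermodynamic limit}
\label{app.thermo}

\subsection{Explicit form of the weights}

The function $\sigma_{K,r}/\Pi$ is symmetric in the $k_j$, so its apparent poles at $k_j=k_l$ cancel. It is thus a polynomial in the variables $z-k_j$, and its behavior at infinity shows that it has degree at most one in each of them. Hence $\sigma_{K,r}$ is a linear combination of the $e_l$, with coefficients that depend only on $c$.

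To find the coefficients, take $k_j=-icj$. Only $E=\{1,\dots,r\}$ then contributes to Eq.~(\ref{eq.sigma}), and $\sigma_{K,r}=\phi_1+\dots+\phi_r$. On the other hand $e_l=Q^{(l)}(z)/[l!\,Q(z)]$, with $Q(z)=\prod_j(z-k_j)$. Expanding the polynomial $(\phi_1+\dots+\phi_r)Q$ on the derivatives of $Q$ gives Eq.~(\ref{eq.weights}).

\subsection{Convergence of the rates}

We assume Eq.~(\ref{eq.decay}) and write $\langle k\rangle=1+|k|$. All constants below are independent of $L$. Let $b=1+\kappa*\rho$, where $*$ denotes convolution, so that $1\le b\le1+2n/c$. Setting $\chi^\eff=\chi/b+\xi$ turns Eq.~(\ref{eq.eff}) into
\begin{equation}
\xi=b^{-1}\,\kappa*(\rho\chi/b)+b^{-1}\,\kappa*(\rho\,\xi).
\end{equation}
The last term is a contraction in the supremum norm, of ratio at most $2n/(c+2n)$. If $|\chi|\le{\rm const}\,\langle k\rangle^l$ with $0\le l\le p$, the first term is uniformly bounded and converges locally uniformly as $L\to\infty$. The same holds for each iterate, and hence for the unique bounded solution $\xi$. This defines $\chi^\eff$ in the limit, and shows that it converges locally uniformly with $|\chi^\eff|\le{\rm const}\,\langle k\rangle^l$.

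Equation~(\ref{eq.R}) involves polynomials of degree at most $2K-1$. The only one not covered by this argument is $\chi=k^5$, for $K=3$. It occurs only when all the derivatives $\partial_s$ act on the last column of the determinant. The first column is then $1^\eff=1$, so $\chi^\eff$ is needed only up to an additive constant. We write $\chi^\eff=\chi/b+[\kappa*(\rho\chi/b)]^\eff$ and replace $\kappa(k-k')$ by $\kappa(k-k')-\kappa(k')$ in this convolution, which at finite $L$ changes $\chi^\eff$ only by a constant. The subtracted kernel is $O(\langle k\rangle/|k'|^3)$ for $|k'|>2\langle k\rangle$. The convolution is therefore $O(\langle k\rangle)$ and converges locally uniformly, and the previous argument applies to it. This subtraction is understood in Eq.~(\ref{eq.R3}) when $\rho$ has $1/k^4$ tails.

For fixed non-real $z$, the weights $\sigma_{K,r}$ are bounded and $|\Pi|\le{\rm const}\prod_j\langle k_j\rangle^{-1}$. After the determinant is expanded, each term of the integrand of Eq.~(\ref{eq.R}) is bounded by
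\begin{equation}
{\rm const}\,\prod_j\langle k_j\rangle^{l_j-1}\prod_{j<j'}\langle k_j-k_{j'}\rangle^{-1},\qquad l_j\le2K-1.
\end{equation}
We multiply this by the bound~(\ref{eq.decay}) for each variable and sum over unit cells. If $p\ge2K$, the sum converges in each variable separately.

For $K=3$, there are at most two derivatives $\partial_s$. The two variables taken from the first two columns, say $k_1$ and $k_2$, thus have $l_j\le3$, and carry summable factors $\langle k_j\rangle^{-2}$. Every other variable carries a bounded factor $\langle k_j\rangle^{l_j-5}$, multiplied by $\langle k_j-k_1\rangle^{-1}\langle k_j-k_2\rangle^{-1}$. By the Cauchy-Schwarz inequality, this is summable over $k_j$, uniformly in $k_1$ and $k_2$.

In all cases, the contribution of large rapidities is therefore small uniformly in $L$. Together with the local convergence of the integrands and the weak convergence of $\rho$, this shows that $\cR_K(z)$ converges to its value on the limiting distribution.

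It remains to bound the difference~(\ref{eq.Laplace}), to which only $a\ge L$ contributes. We have $|I^\ex|\le2N\gamma_K$. By Eq.~(\ref{eq.decay}), all rapidities lie in an interval of length $O(L^{1/p})$. In Eq.~(\ref{eq.main}), we choose a contour at distance $\frac12\im z$ from this interval. The above estimates bound $\gamma_K$, and $\cR_K$ on this contour, by a power of $L$. Hence $|I^\ex(a)-I(a)|$ is at most a power of $L$ times $e^{a\,\im z/2}$, and the difference~(\ref{eq.Laplace}) is at most a power of $L$ times $e^{-L\,\im z/2}$. The exact rate $\cR^\ex(z)$ thus has the same limit as $\cR_K(z)$, as stated in the main text.

\end{document}
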